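\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=2.3cm,vmargin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ei}{\mathsf{ei}}
\newcommand{\es}{\mathsf{es}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Land}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp growth laws for the transition front\\ of the randomized F-KPP equation}
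\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher-KPP equation in the Poissonian potential for which Černý, Drewitz and Schmitz showed that the transition front is unbounded, and we find the exact almost sure growth of its maximal width up to time $t$. If the supremum of the potential exceeds twice its infimum, the maximal width is asymptotic to $\kappa\ln t$, where $\kappa\in(0,\infty)$ is given by an entropic variational formula. If the supremum equals twice the infimum, the front is still unbounded, and its maximal width is asymptotic to an explicit constant times $(\ln t)^{1/4}(\ln\ln t)^{3/4}$. The same asymptotics hold for the largest distance over which the solution rises in space from almost $0$ to almost $1$.
\end{abstract}

\section{Introduction}

This article is concerned with the Cauchy problem
\begin{equation}\label{eq:KPP}\tag{F-KPP}
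\begin{split}
 w_t(t,x)&=\tfrac12w_{xx}(t,x)+\xi(x,\omega)F(w(t,x)),\qquad t>0,\ x\in\R,\\
 w(0,\cdot)&=\one_{(-\infty,0]},
\end{split}
\end{equation}
in a stationary random potential $\xi$ with infimum $\ei>0$ and supremum $\es<\infty$.

For constant $\xi$ the solution approaches a travelling wave \cite{KPP}, so the region in which it passes from $1$ to $0$ has bounded length. Černý, Drewitz and Schmitz \cite{CDS} discovered that randomness can destroy this property. For a Poissonian potential with $\es>2\ei$, they exhibited times $t$ at which the region has length at least $c\ln t$, for an unspecified $c>0$. They asked whether the condition $\es>2\ei$ is needed, and whether the logarithm is the true order.

We answer both questions for their potential, and we identify the leading constants. Together with the known boundedness for $\es<2\ei$, this describes the growth of the front for all values of $\ei$ and $\es$.

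\section{Model and results}\label{sec:model}

Let $(p_k)_{k\ge1}$ be a probability distribution with mean $2$ and finite variance, and set
\[
 F(u)=(1-u)-\sum_{k\ge1}p_k(1-u)^k .
\]
Fix $0<\ei<\es<\infty$ and a non-increasing Hölder continuous function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. A locally finite configuration $\omega=(\omega^i)$ of points in $\R$ generates the potential
\begin{equation}\label{eq:xi}
 \xi(x)=\ei+(\es-\ei)\sup_i\chi(|x-\omega^i|),
\end{equation}
with $\xi\equiv\ei$ if $\omega$ is empty. Under $\P$, the configuration is a Poisson process of intensity $\rho>0$. The potential of \cite{CDS} is the case $\rho=1$.

For $\varepsilon\in(0,\frac12)$ let $m^\varepsilon(t)=\sup\{x:w(t,x)\ge\varepsilon\}$ and $m^{1-\varepsilon,-}(t)=\inf\{x\ge0:w(t,x)\le1-\varepsilon\}$. We study
\begin{align*}
 W^+_\varepsilon(t)&=\sup_{0<r\le t}\big(m^\varepsilon(r)-m^{1-\varepsilon,-}(r)\big),\\
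 W^-_\varepsilon(t)&=\sup\{y-x:\ 0\le x<y,\ w(r,x)\le\varepsilon\text{ and }w(r,y)\ge1-\varepsilon\text{ for some }r\le t\}.
\end{align*}
The first quantity is the maximal width of the front up to time $t$. The second measures the failure of spatial monotonicity, and $W^-_\varepsilon\le W^+_\varepsilon$ whenever the set defining it is non-empty.

Our first result involves a variational problem. Let $Q$ be a stationary ergodic law on configurations. Its specific relative entropy is
\[
 \Ent(Q)=\lim_{r\to\infty}r^{-1}H\big(Q|_{[0,r]}\,\big|\,\P|_{[0,r]}\big).
\]
Let $\Lambda_Q\in[\ei,\es]$ be the $Q$-a.s.\ supremum of the spectrum of $\frac12\partial_x^2+\xi$. For $\lambda>\Lambda_Q$ let $\mu_Q(\lambda)$ be the Lyapunov exponent, that is, the $Q$-a.s.\ limit of $r^{-1}\ln y(r)$, where $\frac12y''+\xi y=\lambda y$, $y(0)=0$ and $y'(0)=1$. Put
\[
 f_Q(s)=s\,\mu_Q(1/s)\quad\text{for }0<s<1/\Lambda_Q,\qquad\qquad s^\circ=1/\es .
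\]
We have $\Lambda_\P=\es$, and $f_\P$ is strictly concave. The velocity condition $v_0>v_c$ of \cite{CDS} reads in this notation
\begin{equation}\label{eq:VEL}\tag{VEL}
 f_\P\text{ attains its maximum at some }s_*\in(0,s^\circ).
\end{equation}
By Lemma~\ref{lem:vel} below, \emph{it holds automatically if $\rho\ge\frac12\ln2$ or $\es\le2\ei$}. In particular it always holds for $\rho=1$.

\begin{definition}\label{def:kappa}
A \emph{landscape} $\Land$ is a finite sequence of \emph{pieces} $(\ell_i,Q_i)_{1\le i\le N}$, where $\ell_i>0$ and $Q_i$ is stationary and ergodic with $\Ent(Q_i)<\infty$. Piece $i$ lies between the \emph{sites} $i-1$ and $i$. Set
\[
 \bar s_i=1/\max(\Lambda_{Q_i},\Lambda_{Q_{i+1}})\quad\text{for }1\le i<N,\qquad\bar s_N=s^\circ .
\]
A \emph{route to $j$} is a nearest-neighbour walk $\pi=(\pi_0,\dots,\pi_m)$ with $\pi_0=0$, $\pi_m=j$ and $\pi_1,\dots,\pi_m\in\{1,\dots,N\}$. Its $k$-th step crosses the piece $i_k=\max(\pi_{k-1},\pi_k)$. Its \emph{duration} is
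\begin{equation}\label{eq:tau}
 \tau(\pi)=\sup\Big\{\sum_{k=1}^m\ell_{i_k}f_{Q_{i_k}}(s_k):\ 0<s_1\le\dots\le s_m,\ s_k<\bar s_{\pi_k}\Big\}.
\end{equation}
We call the sequences $(s_k)$ in \eqref{eq:tau} \emph{schedules}. The pair $(\Land,j)$, with $1\le j<N$, is an \emph{inversion} if the infimum of $\tau(\pi)$ over all routes to $j$ is strictly larger than $\tau(0,1,\dots,N)$. Finally,
\begin{equation}\label{eq:kappa}
 \kappa=\sup\Big\{\frac{\ell_{j+1}+\dots+\ell_N}{\sum_{i=1}^N\ell_i\Ent(Q_i)}:\ (\Land,j)\text{ is an inversion}\Big\}.
\end{equation}
\end{definition}

The constant $\kappa$ depends neither on $F$ nor on $\varepsilon$.

\begin{theorem}\label{thm:super}
Let $\es>2\ei$, and assume \eqref{eq:VEL} if $\rho<\frac12\ln2$. Then
\begin{equation}\label{eq:kappabounds}
 0<\frac1\rho\Big(1-\frac{2\sqrt{\ei(\es-\ei)}}{\es}\Big)\le\kappa<\infty,
\end{equation}
and for every $\varepsilon\in(0,\frac12)$, $\P$-a.s.,
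\[
 \lim_{t\to\infty}\frac{W^+_\varepsilon(t)}{\ln t}=\lim_{t\to\infty}\frac{W^-_\varepsilon(t)}{\ln t}=\kappa .
\]
In particular, $\limsup_{t\to\infty}(m^\varepsilon(t)-m^{1-\varepsilon,-}(t))/\ln t=\kappa$.
\end{theorem}

At the threshold the front remains unbounded, and its growth is fully explicit.

\begin{theorem}\label{thm:crit}
Let $\es=2\ei$ and $\rho>0$. Then for every $\varepsilon\in(0,\frac12)$, $\P$-a.s.,
\[
 \lim_{t\to\infty}\frac{W^\pm_\varepsilon(t)}{(\ln t)^{1/4}(\ln\ln t)^{3/4}}=\frac12\,(2\ei)^{-3/8}\rho^{-1/4}.
\]
\end{theorem}

\begin{remark}
For $\es<2\ei$ the function $W^+_\varepsilon$ is bounded. This is known: Zlatoš \cite{Zl} constructed an entire solution of bounded width, and the intersection argument of Lemma~\ref{lem:sturm} passes the bound on to $w$, see \cite{Na,HN}.
\end{remark}

\subsection{Discussion and previous results}

Theorem~\ref{thm:super} sharpens Theorems~2.3 and~2.4 of \cite{CDS}. These give a logarithmic lower bound along a sequence of times, and a rise of $w$ in space by some small amount. A logarithmic bound on the distance between the fronts of \eqref{eq:KPP} and of its linearization is due to Drewitz and Schmitz \cite{DS}.

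In deterministic media, the threshold $\es=2\ei$ goes back to Nolen, Roquejoffre, Ryzhik and Zlatoš \cite{NRRZ} and to \cite{Zl}. Hamel and Nadin \cite{HN} built media with linearly growing widths. The work closest to Theorem~\ref{thm:crit} is that of Drewitz, Hanigk and Hartung \cite{DHH}. They constructed a deterministic medium with $\es=2\ei$ in which the width is at least $c\,t^{1/4}(\ln t)^{1/2}$ along a sequence of times. On the way they located the extremal particle of branching Brownian motion in the critical step potential. The coefficient $5/4$ below is theirs; we give a short proof of the one-sided bound that we need.

Theorem~\ref{thm:super} is a law of Erdős--Rényi type \cite{ER}. A stretch of length $\ell_i\ln t$ that resembles a sample from $Q_i$ has probability about $t^{-\ell_i\Ent(Q_i)}$. Hence the landscapes met by the front before time $t$ are those of total entropy at most one. The invasion needs time $\tau(\pi)\ln t$ to travel along $\pi$, and in an inversion it reaches the right end before the site $j$. Routes must be allowed to turn, because a gap can be filled from its right side.

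The constant in Theorem~\ref{thm:crit} can be understood as follows. Take $\ei=\frac12$, and consider an empty stretch of length $\ell\approx\rho^{-1}\ln t$ followed by a plateau on which $\xi=1$. Unaided, the front would reach the end of the stretch after time $\ell+\frac32\ln\ell$. The plateau invades this point already at time $\ell+\frac54\ln\ell$. The two fronts meet at time $\ell+\frac{11}8\ln\ell$, by which time the plateau is occupied up to distance $\frac12\ell^{1/4}(\ln\ell)^{3/4}$. The upper bound shows that no other configuration does better.

Several of our tools have a history. The intersection argument originates in \cite{KPP}; it was used in heterogeneous media in \cite{Na}, and in the random setting by Černý, Drewitz and Oswald \cite{CDO}. Comparison with solutions of the form $e^{\lambda t}\phi_\lambda(x)$ is the method of \cite{Zl}. Constraints along the whole path, as in Proposition~\ref{prop:cross}, go back to Freidlin \cite{Fr}. Monotone parameters like our schedules appear for time-inhomogeneous branching random walks in Mallein \cite{Ma}. The factorization and log-concavity of passage time laws are classical \cite{Ke,Ro}.

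\medskip\noindent\emph{Open questions.}
\begin{enumerate}[(i)]
\item We have no closed form for $\kappa$. Is the supremum in \eqref{eq:kappa} attained by a continuum of pieces, and how does it vanish as $\es\downarrow2\ei$?
\item Our proofs use the finite range of \eqref{eq:xi} and its monotonicity in $\omega$. Does $W^+_\varepsilon(t)/\ln t$ converge for all mixing potentials of \cite{CDS} that satisfy \eqref{eq:VEL}?
\end{enumerate}
Low intensities for which \eqref{eq:VEL} fails are not treated here.

\medskip\noindent\emph{Organization of the article.} Section~\ref{sec:prelim} collects comparison tools and constructs a family of auxiliary fronts. Theorem~\ref{thm:super} is proved in Section~\ref{sec:super}, and Theorem~\ref{thm:crit} in Section~\ref{sec:crit}. The two sections are independent of each other. The Appendix contains the proofs of the auxiliary results on the linear equation and on schedules.

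\section{Preliminaries}\label{sec:prelim}

We fix $\varepsilon\in(0,\frac12)$. Constants $c,C\in(0,\infty)$ may depend on the model and on $\varepsilon$, and may change from line to line. Under $P_x$, the process $B$ is a Brownian motion started at $x$. The hitting time of a point $z$ is $H_z$.

\subsection{Representations and comparison}

A \emph{solution} is a $[0,1]$-valued solution of the differential equation in \eqref{eq:KPP}, with arbitrary initial datum. We write $w^a$ for the solution with datum $\one_{(-\infty,a]}$. Since $1-Cv\le F(v)/v\le1$, the Feynman-Kac formula gives, for a solution $v$ and a bounded stopping time $S$ such that $v$ is defined from time $t-S$ on,
\begin{equation}\label{eq:FK}
 v(t,x)\ge E_x\Big[\exp\Big\{\int_0^S\xi(B_r)\dd r-C\int_0^Sv(t-r,B_r)\dd r\Big\}v(t-S,B_S)\Big].
\end{equation}
Moreover, $w^a(t,x)$ is the probability that branching Brownian motion (BBM) started at $x$, with branching rate $\xi$ and offspring law $(p_k)$, has a particle in $(-\infty,a]$ at time $t$ \cite[Proposition~5.1]{CDS}. By the many-to-one formula, expected particle numbers are Brownian expectations with weight $e^{\int\xi}$. In particular,
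\begin{equation}\label{eq:linear}
 w(t,x)\le\exp\{2\es\,t-\sqrt{2\es}\,x\}.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $v$ be a solution defined from time $t-1$ on, let $\theta=v(t,x)>0$, and let $\sigma\in(0,1)$. The following bounds hold uniformly over potentials with values in $[\ei,\es]$.
\begin{enumerate}
\item $v(t+r,y)\ge c\theta r^{-1/2}\exp\{-(|x-y|+1)^2/(2(r-1))\}$ for $r\ge2$.
\item $v(t+r,y)\ge c\theta$ for $r\ge1$ and $|x-y|\le1$.
\item $v(t+r,y)\ge1-\varepsilon/4$ for $r\ge(1+\sigma)|x-y|/\sqrt{2\ei}+C_\sigma(1+\ln\frac1\theta)$.
\item If $\xi=\es$ on $[x-C_\sigma,x+C_\sigma]$, then $v(t+r,x)\ge1-\varepsilon$ for $r\ge\frac{1+\sigma}{\es}\ln\frac1\theta+C_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parabolic Harnack inequality gives $v(t+1,\cdot)\ge c_R\theta$ on $[x-R,x+R]$. Comparison with the heat equation then yields (a). Let $0\le\beta<\ei$, or $0\le\beta<\es$ in case (d). For $R$ large, multiples of $e^{\beta r}\cos(\pi(z-x)/2R)$ are subsolutions on $[x-R,x+R]$ as long as they stay below a small constant. This gives (b), and it raises $v$ to a fixed level near $x$ within time $\beta^{-1}\ln\frac1\theta+C$. For $\xi\equiv\ei$, non-trivial solutions tend to $1$ uniformly in cones of any speed less than $\sqrt{2\ei}$ \cite{AW}. Comparison with them gives (c) and (d).
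\end{proof}

\begin{lemma}\label{lem:sturm}
Let $v,\tilde v$ be solutions on $[t_0,\infty)$ with $v(t_0,\cdot)=\one_{(-\infty,a]}$. If $t>t_0$, $x<y$ and $v(t,x)<\tilde v(t,x)$, then $v(t,y)\le\tilde v(t,y)$.
\end{lemma}

\begin{proof}
The difference $v-\tilde v$ solves a linear equation with bounded potential. Write it as $Z^+-Z^-$, where $Z^+$ and $Z^-$ solve this equation with non-negative data supported in $(-\infty,a]$ and $(a,\infty)$, respectively. By the Feynman-Kac formula, $Z^-(t,x)Z^+(t,y)$ is an expectation over two independent Brownian paths which start from $x<y$ and end in the opposite order. Exchanging them after their first meeting gives
\[
 Z^-(t,x)Z^+(t,y)\le Z^+(t,x)Z^-(t,y).
\]
Hence $Z^+(t,x)<Z^-(t,x)$ implies $Z^+(t,y)\le Z^-(t,y)$.
\end{proof}

This lemma makes lower bounds local. If $n$ is large, $n\le a\le x\le3n$, $x<y$ and $t_*\le\sqrt n$, then
\begin{equation}\label{eq:local}
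 w^a(t_*,x)<\varepsilon\ \text{ and }\ w^a(t_*,y)\ge1-\varepsilon\qquad\Longrightarrow\qquad W^-_\varepsilon(Cn)\ge y-x .
\end{equation}
Indeed, by \eqref{eq:linear} and Lemma~\ref{lem:spread}(c) there is $t\in(t_*,Cn]$ with $w(t,x)=\varepsilon$. Lemma~\ref{lem:sturm}, applied to $w$ and to $w^a$ started at time $t-t_*$, gives $w(t,y)\ge1-\varepsilon$.

\subsection{The linearized equation}

For a bounded interval $I=(a,b)$, let $\Lambda(I)=\Lambda_1>\Lambda_2>\cdots$ be the Dirichlet eigenvalues of $\frac12\partial_x^2+\xi$. Set $D_I(\lambda)=y(b)$, where $\frac12y''+\xi y=\lambda y$, $y(a)=0$ and $y'(a)=1$. This function of $\lambda$ is entire of order $\frac12$ with simple zeros $\Lambda_k$. By Hadamard's theorem,
\begin{equation}\label{eq:had}
 \frac{D_I(\lambda_0)}{D_I(\lambda)}=\prod_{k\ge1}\frac{\lambda_0-\Lambda_k}{\lambda-\Lambda_k},\qquad\lambda,\lambda_0>\Lambda(I).
\end{equation}
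Thus $M_I=\ln D_I$ is increasing and concave on $(\Lambda(I),\infty)$, and tends to $-\infty$ at $\Lambda(I)$. Raising $\xi$ raises every $\Lambda_k$ and lowers $M_I$. For $z\in I$ and $\lambda>\Lambda(I)$,
\begin{equation}\label{eq:exit}
 E_z\big[e^{\int_0^{H_a}(\xi(B_r)-\lambda)\dd r};H_a<H_b\big]=D_{(z,b)}(\lambda)/D_I(\lambda),
\end{equation}
and symmetrically for the exit through $b$.

For $\lambda>\es$, let $\phi_\lambda>0$ be the solution of $\frac12\phi''+\xi\phi=\lambda\phi$ which decays at $+\infty$ and has $\phi_\lambda(0)=1$. The function $\psi_\lambda=-\phi_\lambda'/\phi_\lambda$ increases with $\lambda$, and
\begin{equation}\label{eq:psi}
 \sqrt{2(\lambda-\es)}\le\psi_\lambda\le\sqrt{2(\lambda-\ei)} .
\end{equation}
Put $\Phi_\lambda(a,b)=\int_a^b\psi_\lambda$. For $a<b$ we have $e^{-\Phi_\lambda(a,b)}=E_b[e^{\int_0^{H_a}(\xi(B_r)-\lambda)\dd r}]$.

The next three lemmas are proved in the Appendix.

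\begin{lemma}\label{lem:add}
Let $\gamma\in(0,1)$ and $\lambda\in[\gamma,1/\gamma]$. In (a)--(c), all intervals have length at least $1$.
\begin{enumerate}
\item If $a<z<b$ and $\lambda\ge\Lambda((a,b))+\gamma$, then $|M_{(a,b)}(\lambda)-M_{(a,z)}(\lambda)-M_{(z,b)}(\lambda)|\le C_\gamma$.
\item If $\lambda\ge\es+\gamma$, then $|M_{(a,b)}(\lambda)-\Phi_\lambda(a,b)|\le C_\gamma$.
\item If $\lambda\ge\Lambda(I)+\gamma$, then $|M_I(\lambda)|\le C_\gamma|I|$.
\item For every $I$ and $b>0$, $\Lambda(I)\le\sup_z\Lambda(I\cap(z,z+b))+\pi^2/(2b^2)$.
\end{enumerate}
\end{lemma}

By (a) and the subadditive ergodic theorem, $\mu_Q$ exists. It is increasing and concave, so $f_Q$ is concave. Comparison with constant potentials gives
\begin{equation}\label{eq:fbounds}
 f_Q(s)\le\sqrt{2s(1-s\,\ei)}\quad\text{for all }s,\qquad f_Q(s)\ge\sqrt{2s(1-s\,\es)}\quad\text{for }s<s^\circ .
\end{equation}
It also gives constants $s_{\min}\in(0,s^\circ)$ and $\ell_0$ with the following properties. If $|I|\ge\ell_0$, then $\Lambda(I)\ge\ei/2$, and the concave function $s\mapsto sM_I(1/s)$ is at most $C|I|$. This function and all the $f_Q$ are increasing on $(0,s_{\min}]$, because their values there are smaller than their values at $s^\circ/2$.

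Given $b\ge1$ and a long interval $I$, let $I^\circ$ be the set of points of $I$ at distance more than $b+2$ from its ends. Let $\xi^I$ be the potential generated by $\omega\cap I^\circ$. Then $\xi^I\le\xi$, and $\xi^I=\ei$ within distance $b$ of the ends. By Lemma~\ref{lem:add}(a),(c),
\begin{equation}\label{eq:thin}
 0\le M_I(\lambda;\xi^I)-M_I(\lambda;\xi)\le C_\gamma b\qquad\text{if }\lambda\ge\Lambda(I;\xi)+\gamma .
\end{equation}

\begin{lemma}\label{lem:vel}
The function $f_\P$ is strictly concave. If $\es<2\E[\xi(0)]$, then \eqref{eq:VEL} holds. This is the case if $\rho\ge\frac12\ln2$ or $\es\le2\ei$.
\end{lemma}

\begin{lemma}\label{lem:conc}
For $\lambda>\es$ and $\eta>0$ there is $K$ such that $\P$-a.s., for all large $n$ and all $p<z$ with $|z|\le n^2$,
\[
 |\Phi_\lambda(p,z)-(z-p)\mu_\P(\lambda)|\le\eta(z-p)+K\ln n .
\]
\end{lemma}

\subsection{Exponential fronts}

From now on \eqref{eq:VEL} is in force. Let $\lambda\in(\es,1/s_*)$ and $u(t,x)=e^{\lambda t}\phi_\lambda(x)$. Let $V_T$ be the solution started from $1\wedge u(-T,\cdot)$ at time $-T$. Since $1\wedge u$ is a supersolution, $V_T$ decreases as $T\to\infty$ to an entire solution $V\le1\wedge u$. We call $V$ the \emph{exponential front with frequency $\lambda$}. It is non-decreasing in time, because $V_T(t+r,\cdot)\ge V_{T+r}(t,\cdot)$ for $r\ge0$.

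Let $P^\lambda_x$ be the law of the diffusion $\mathrm dX_r=-\psi_\lambda(X_r)\dd r+\mathrm dB_r$ started at $x$, where now $B_0=0$. Put
\[
 Y_r=\Phi_\lambda(X_r,x)-\lambda r,\qquad\text{so that}\qquad u(t-r,X_r)=u(t,x)e^{Y_r}.
\]
Up to time $r$, the density of $P^\lambda_x$ with respect to Wiener measure is $\exp\{\int_0^r\xi+Y_r\}$. Therefore the Feynman-Kac formula gives, for a.s.\ finite stopping times $S$,
\begin{align}
 \frac Vu(t,x)&\ge E^\lambda_x\Big[\exp\Big\{-C\int_0^SV(t-r,X_r)\dd r\Big\}\,\frac Vu(t-S,X_S)\Big],\label{eq:tilt1}\\
 \frac Vu(t,x)&\ge E^\lambda_x\Big[\exp\Big\{-Cu(t,x)\int_0^\infty e^{Y_r}\dd r\Big\};\ Y_r\to-\infty\Big].\label{eq:tilt2}
\end{align}
In \eqref{eq:tilt1}, optional stopping is justified by $V/u\le1$. For \eqref{eq:tilt2}, apply the formula to $V_T\le u$ and let $T\to\infty$.

\begin{lemma}\label{lem:renewal}
There are $c_\lambda>0$ and $K_\lambda$ such that $\P$-a.s., for all large $n$ and all $|z|\le n^2$, the interval $[z-K_\lambda\ln n,z]$ contains an integer $a$ with
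\[
 V(t,a)\ge c_\lambda\,(1\wedge u(t,a))\qquad\text{for all }t\in\R .
\]
\end{lemma}

\begin{proof}
Constants here depend on $\lambda$. Fix $\lambda'\in(\lambda,1/s_*)$, and let $2c_0=f_\P(1/\lambda')-f_\P(1/\lambda)>0$. The function
\[
 \Xi(p)=\Phi_\lambda(0,p)/\lambda-\Phi_{\lambda'}(0,p)/\lambda'+c_0p
\]
is Lipschitz. By Lemma~\ref{lem:conc}, its minimum over the integers $p\le z$ is attained at some $a\ge z-K_\lambda\ln n$. Hence, for all real $p\le a$,
\begin{equation}\label{eq:ren}
 \Phi_\lambda(p,a)/\lambda+c_0(a-p)\le\Phi_{\lambda'}(p,a)/\lambda'+C .
\end{equation}
Define $Y'$ like $Y$, with $\lambda'$ in place of $\lambda$. Under $P^\lambda_a$, the process $e^{Y'-Y}$ is a positive martingale of mean one. So with probability at least $\frac12$ we have $Y'_r\le Y_r+\ln2$ for all $r$.

On this event, if $X_r\le a$, then \eqref{eq:ren} gives $Y_r/\lambda+c_0(a-X_r)\le Y_r/\lambda'+C$, that is, $Y_r\le C-c(a-X_r)$. We also have $Y_r\le C(a-X_r)-\lambda r$. A convex combination of the two bounds gives $Y_r\le C-cr$. If $X_r>a$, then simply $Y_r\le-\lambda r$. Now \eqref{eq:tilt2} proves the claim when $u(t,a)\le1$, and monotonicity in $t$ covers the later times.
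\end{proof}

In particular $V\not\equiv0$, so $V(\cdot,x)$ increases continuously from $0$ to $1$ for every $x$. We call $(x,y)$ an \emph{$n$-pair} if $0\le x<y$ and, for some $r\in(0,n]$, we have $w(r,x)\le1-\varepsilon$ and $w(r,y)\ge\varepsilon$. To bound $W^+_\varepsilon(n)$ it suffices to bound $y-x$ for all $n$-pairs. By \eqref{eq:linear}, $y\le Cn$. By Lemma~\ref{lem:sturm}, applied to $w$ and a time shift of $V$, for each $n$-pair there is a time $t$ with
\begin{equation}\label{eq:pair}
 V(t,x)=1-\varepsilon/2\qquad\text{and}\qquad V(t,y)\ge\varepsilon .
\end{equation}

This already gives a logarithmic bound. Fix any frequency $\lambda\in(\es,1/s_*)$, take $a$ from Lemma~\ref{lem:renewal} with $z=x$, and define $t_a$ by $u(t_a,a)=1$. Lemma~\ref{lem:spread}(c) and \eqref{eq:pair} give $t\le t_a+C\ln n$. Then $\varepsilon\le u(t,y)\le\exp\{C\ln n-c(y-a)\}$. So there is $C_0$ such that $\P$-a.s., for large $n$,
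\begin{equation}\label{eq:crude}
 y-x\le C_0\ln n\qquad\text{for all $n$-pairs.}
\end{equation}

\section{The logarithmic law}\label{sec:super}

\subsection{A crossing estimate}

The following deterministic statement bounds the time which a solution needs to travel along a given walk. It is used in both halves of the proof.

\begin{proposition}\label{prop:cross}
Fix $m\in\N$, $\alpha\in[0,s^\circ)$ and $c_0>0$, and let $\ell$ be large in terms of these. Let $z_0,\dots,z_m\in\R$, and suppose that the interval $I_k$ between $z_{k-1}$ and $z_k$ has length in $[\ell_0,\ell]$ for each $k$. Put
\[
 T=\sup\Big\{\sum_{k=1}^ms_kM_{I_k}(1/s_k):\ \alpha\le s_1\le\dots\le s_m,\ 0<s_k<1/\Lambda(I_k)\Big\}.
\]
If $\alpha=0$, let $v$ be a solution on $t>0$ with $v(t,z_0)\ge c_0$ for $t\ge1$. If $\alpha>0$, let $v$ be an entire solution with $v(t,z_0)\ge c_0(1\wedge e^{t/\alpha})$ for all $t$. Then
\[
 v(t,z_m)\ge1-\varepsilon/4\qquad\text{for }t\ge T+C\sqrt m\,\ell,
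\]
where $C$ does not depend on $m,\alpha,c_0,\ell$ or the potential.
\end{proposition}

Its proof is deferred to Section~\ref{sec:crossproof}. We also need a formula for optimal schedules, proved in the Appendix.

\begin{lemma}\label{lem:cake}
For $1\le k\le m$, let $f_k$ be concave on $(0,\sigma_k)$ with $f_k(0)=f_k(0+)=0$. Let $f_k'$ be its right derivative, extended by $-\infty$ on $[\sigma_k,\infty)$. Put $G(s)=\max_{1\le p\le m+1}\sum_{k\ge p}f_k'(s)$. Then, for $0\le\alpha<\min_k\sigma_k$ and $\alpha<r\le\infty$,
\[
 \sup\Big\{\sum_kf_k(s_k):\ \alpha\le s_1\le\dots\le s_m<r,\ s_k<\sigma_k\Big\}=\sum_kf_k(\alpha)+\int_\alpha^rG(s)\dd s .
\]
\end{lemma}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
$\P$-a.s., $\liminf_{t\to\infty}W^-_\varepsilon(t)/\ln t\ge\kappa$.
\end{proposition}

\begin{proof}
Let $(\Land,j)$ be an inversion, and write $d=\ell_{j+1}+\dots+\ell_N$ and $\mathsf H=\sum_i\ell_i\Ent(Q_i)$. Choose $t_*$ with $\tau(0,1,\dots,N)<t_*<\inf_\pi\tau(\pi)$, the infimum being over routes to $j$. For $a\in\R$ and large $L$ set
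\[
 z_i=a+L(\ell_1+\dots+\ell_i),\qquad I_i=(z_{i-1},z_i),\qquad b=\sqrt L,\qquad y=z_N+b .
\]

\emph{Step 1: the event.} By Lemma~\ref{lem:add} and a diagonal argument, there are sets $A_i$ of configurations in $I_i^\circ$, with $Q_i(A_i)\to1$, on which the following holds. First, $\Lambda(I_i;\xi^{I_i})\le\Lambda_{Q_i}$. Second, if $I_i$ is cut into any fixed number of equal parts $J$, then
\begin{equation}\label{eq:typ}
 M_J(\lambda;\xi^{I_i})/|J|\to\mu_{Q_i}(\lambda)\qquad\text{as }L\to\infty,
\end{equation}
uniformly on $A_i$ and locally uniformly in $\lambda>\Lambda_{Q_i}$. Uniformity in $\lambda$ comes from monotonicity of $M_J$ and continuity of $\mu_{Q_i}$.

Let $\mathcal E$ be the event that $\omega\cap I_i^\circ\in A_i$ for all $i$, that there are no other points in $[z_0-2,z_N+2]$, and that there is a point in each of $\lceil b\rceil$ consecutive unit intervals starting at $z_N+2$. The entropy inequality $P(A)\ge\exp\{-(H(Q|P)+\ln2)/Q(A)\}$ and independence give
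\begin{equation}\label{eq:cost}
 \P(\mathcal E)\ge e^{-(\mathsf H+o(1))L}.
\end{equation}
On $\mathcal E$ we have $\xi=\xi^{I_i}$ on $I_i$ and $\Lambda((z_N,y))\to\es$. By Lemma~\ref{lem:add}(d), also $\Lambda((z_{i-1},z_{i+1}))\le1/\bar s_i+o(1)$ for $1\le i<N$. We work on $\mathcal E$ in the next two steps.

\emph{Step 2: the site $j$ is not invaded at time $t_*L$.} Start BBM at $z_j$. Given a line of descent that reaches $z_0$, record the successive distinct points $z_i$ that it visits until then. Read backwards, they form a route to $j$.

Each step has Laplace transform at most $e^{-cL}$ at $\lambda=2\es$. So the expected number of lines that make $m_0$ steps by time $t_*L$ is at most $2^{m_0}\exp\{2\es\,t_*L-cm_0L\}$. This tends to $0$ if $m_0$ is large, and only finitely many routes remain.

Fix one of them, $\pi$, and a schedule with $\sum_k\ell_{i_k}f_{Q_{i_k}}(s_k)>t_*$. Let $q_k(t)$ be the probability that, in BBM started at $z_{\pi_k}$, some line runs through $\pi_k,\dots,\pi_0$ by time $t$. Then $q_0=\one_{[0,\infty)}$. With $H$ the hitting time of the neighbouring sites, the many-to-one formula gives
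\[
 q_k(t)\le E_{z_{\pi_k}}\big[e^{\int_0^H\xi(B_r)\dd r}q_{k-1}(t-H);\ B_H=z_{\pi_{k-1}}\big].
\]
Suppose that $q_{k-1}(t)\le e^{(t-T)/s}$ for all $t$, with some $T$ and some $s\le s_k$. As $q_{k-1}\le1$, the same bound holds with $s_k$ in place of $s$. By \eqref{eq:exit} and Lemma~\ref{lem:add}(a), or Lemma~\ref{lem:add}(b) if $\pi_k=N$, we get
\[
 q_k(t)\le C\exp\big\{(t-T)/s_k-M_{I_{i_k}}(1/s_k)\big\}.
\]
By induction and \eqref{eq:typ},
\[
 q_m(t_*L)\le\exp\Big\{\frac L{s_m}\Big(t_*-\sum_k\ell_{i_k}f_{Q_{i_k}}(s_k)+o(1)\Big)\Big\}\to0 .
\]
Hence $w^a(t_*L,z_j)\to0$.

\emph{Step 3: the point $y$ is invaded at time $t_*L$.} Cut each $I_i$ into $p$ equal parts, and append the interval $(z_N,y)$. Apply Proposition~\ref{prop:cross} to this walk, with $\alpha=0$ and $v=w^a$; note that $w^a(t,a)\ge\frac12$. The error term is $O(L/\sqrt p)$.

In the supremum defining $T$ we may take $s_k\ge s_{\min}$, and the last interval forces $s_k\le s^\circ+o(1)$ for all $k$. For such $s$, a fixed $\gamma>0$ and a part $J$ of $I_i$, monotonicity and \eqref{eq:typ} give
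\[
 sM_J(1/s)\le sM_J((1+\gamma)/s)\le(1+\gamma)|J|\big(f_{Q_i}(s/(1+\gamma))+o(1)\big).
\]
Within each $I_i$, replace the $p$ values $s_k/(1+\gamma)$ by the best of them. This produces a schedule for $(0,1,\dots,N)$. Hence $T\le(1+\gamma)(\tau(0,1,\dots,N)+o(1))L$. For $\gamma$ small and $p$ large, we get $w^a(t_*L,y)\ge1-\varepsilon$.

\emph{Step 4: occurrence.} Let $\eta>0$ and $L=\ln n/(\mathsf H+\eta)$. There are at least $cn/L$ positions $a\in[n,2n]$ with independent events $\mathcal E$. By \eqref{eq:cost} and the Borel-Cantelli lemma, a.s.\ one of them occurs for every large $n$. Then \eqref{eq:local} gives $W^-_\varepsilon(Cn)\ge d\ln n/(\mathsf H+\eta)$. Let $\eta\downarrow0$ and take a sequence of inversions approaching the supremum.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
$\P$-a.s., $\limsup_{t\to\infty}W^+_\varepsilon(t)/\ln t\le\kappa$.
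\end{proposition}

The idea is to turn the actual medium near an $n$-pair into an inversion of entropy at most about $\ln n$.

\begin{proof}
Fix $s_*<r_1<r_2<s^\circ$. We choose small parameters $\beta,\delta,\gamma,\eta$ in this order, and then let $n\to\infty$ along the powers of $2$, which suffices by monotonicity. The constants $c,C,c_1,C_1,C_2$ below do not depend on these parameters. Write $L=\ln n$ and $\alpha=s_*+\delta<r_1$. Let $V$ be the exponential front with frequency $1/\alpha$.

Let $(x,y)$ be an $n$-pair with $y-x\ge3\beta L$. By Lemma~\ref{lem:renewal} with $z=x-L$, and by \eqref{eq:crude}, there is an integer $a\le x-L$ with $y-a\le KL$, where $K=K(\delta)$, such that after a shift of time
\begin{equation}\label{eq:bdry}
 c_{1/\alpha}(1\wedge e^{r/\alpha})\le V(r,a),\qquad V(r,z)\le e^{r/\alpha-\Phi_{1/\alpha}(a,z)}\qquad\text{for all }r,z .
\end{equation}
Let $t$ be as in \eqref{eq:pair}. Set $\ell=\eta L$, $z_i=a+i\ell$ and $I_i=(z_{i-1},z_i)$. Define $j,N',N$ by
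\[
 z_j\le x<z_{j+1},\qquad z_{N'}\le y<z_{N'+1},\qquad N=N'-\lceil\beta/\eta\rceil .
\]
Then $z_N-z_j\ge\beta L$ and $y-x\le z_N-z_j+2\beta L$.

\emph{Step 1: the landscape.} Let $\Gamma$ consist of $1/\alpha$, $1/r_1$, $1/r_2$ and the multiples of $\gamma$ in $(0,1/s_*]$. Write $\lceil\lambda\rceil_\Gamma$ for the least element of $\Gamma$ that is at least $\lambda$. We assume $\es+3\gamma\le1/r_2$ and $\gamma K\le1$, and take $b=\sqrt\ell$. The \emph{type} of $I_i$ consists of
\[
 e_i=\lceil\Lambda(I_i;\xi^{I_i})+\gamma\rceil_\Gamma\qquad\text{and}\qquad\lfloor M_{I_i}(\lambda;\xi^{I_i})/(\gamma\ell)\rfloor\quad\text{for }\lambda\in\Gamma,\ \lambda\ge e_i .
\]
It depends only on $\omega\cap I_i^\circ$. By Lemma~\ref{lem:add}(c), the number of types is bounded uniformly in $n$.

Let $\mathsf p_i$ be the probability of the observed type of $I_i$. For a fixed $a$, the event $\prod_{i\le K/\eta}\mathsf p_i\le n^{-1-\beta}$ has probability $O(n^{-1-\beta})$, since there are boundedly many sequences of types. We take a union bound over $|a|\le Cn$ and apply the Borel-Cantelli lemma along the powers of $2$. Thus a.s., for large $n$, $\sum_{i\le N'}\ln(1/\mathsf p_i)\le(1+\beta)L$.

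Let $Q_i$ be the law obtained by concatenating i.i.d.\ blocks of length $\ell$ and applying a uniform shift. Each block has empty margins of length $b+2$, and its inner part is Poisson conditioned on the type of $I_i$. A block has relative entropy $\ln(1/\mathsf p_i)+2\rho(b+2)$. By convexity of entropy,
\begin{equation}\label{eq:entropy}
 \sum_{i\le N'}\ell\,\Ent(Q_i)\le(1+2\beta)L .
\end{equation}
Lemma~\ref{lem:add}(d) gives $\Lambda_{Q_i}\le e_i-\gamma/2$. Lemma~\ref{lem:add}(a) then shows that $\ell\mu_{Q_i}(\lambda)$ is within $2\gamma\ell$ of $M_{I_i}(\lambda;\xi^{I_i})$ for $\lambda\in\Gamma$, $\lambda\ge e_i$. With monotonicity in the potential, \eqref{eq:thin} and Lemma~\ref{lem:add}(b), we obtain for $\lambda\in\Gamma$
\begin{align}
 M_{I_i}(\lambda)&\le\ell\mu_{Q_i}(\lambda)+2\gamma\ell&&\text{if }\lambda\ge e_i\text{ and }\lambda>\Lambda(I_i),\label{eq:type1}\\
 |\Phi_\lambda(z_{i-1},z_i)-\ell\mu_{Q_i}(\lambda)|&\le3\gamma\ell&&\text{if }\lambda\ge\es+2\gamma .\label{eq:type2}
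\end{align}

Let $\Land$ have the pieces $(A,\P),(\ell,Q_1),\dots,(\ell,Q_N)$, with $A$ large, and number its sites $-1,0,\dots,N$. We will show that $(\Land,j)$ is an inversion. Since $\Ent(\P)=0$, \eqref{eq:entropy} then gives
\[
 y-x\le\big((1+2\beta)\kappa+2\beta\big)L,
\]
and the proposition follows by letting $\beta\downarrow0$.

Write $f_i=\ell f_{Q_i}$. For $\alpha<r\le s^\circ$ put
\begin{align*}
 S_i(r)&=\sup\Big\{Af_\P(s_0)+\sum_{k=1}^if_k(s_k):\ 0<s_0\le\dots\le s_i<r\Big\},\\
 S^\alpha_i(r)&=\sup\Big\{\sum_{k=1}^if_k(s_k):\ \alpha\le s_1\le\dots\le s_i<r\Big\},
\end{align*}
and omit $r$ when $r=s^\circ$. Thus $S_N$ is the duration of the direct route to $N$. For a route $\pi$ in $\Land$, let $\tau^\alpha(\pi)$ be the supremum \eqref{eq:tau} with the step across $(A,\P)$ left out and with the extra constraint $s_k\ge\alpha$.

\emph{Step 2: a lower bound on $t$.} We claim that
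\begin{equation}\label{eq:far}
 t\ge S^\alpha_{N'}-C\gamma KL .
\end{equation}
Given $\alpha\le s_1\le\dots\le s_{N'}<s^\circ$, let $\lambda_i=\lceil\max(1/s_i,\es+2\gamma)\rceil_\Gamma$ and $\lambda_0=1/\alpha$. This sequence is non-increasing. With $T_i=\sum_{k=1}^i\Phi_{\lambda_k}(z_{k-1},z_k)/\lambda_k$, we have
\[
 V(r,z)\le\exp\{\lambda_i(r-T_i)-\Phi_{\lambda_i}(z_i,z)\}\qquad\text{for all }r\in\R,\ z\ge z_i .
\]
For $i=0$ this is \eqref{eq:bdry}. If it holds for $i$, then $\lambda_i$ may be replaced by $\lambda_{i+1}$. This is true pointwise for $r\le T_i$, and it follows for $r>T_i$ from the comparison principle on $(z_i,\infty)$, as $V\le1$. Restricting to $z\ge z_{i+1}$ gives the bound for $i+1$.

Since $V(t,y)\ge\varepsilon$, we get $t\ge T_{N'}-C$. By \eqref{eq:type2} and $1/s_i\le\lambda_i\le1/s_i+3\gamma$, the $i$-th term of $T_{N'}$ is at least $f_i(s_i)-C\gamma\ell$. This proves \eqref{eq:far}.

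\emph{Step 3: an upper bound on $t$.} Let $\pi$ be a route to $j$ which visits the site $0$ only once and avoids $N$. Suppose that it makes at most $K'/\eta$ steps from the site $0$ on, where $K'=K+C_2$ and $C_2$ is fixed in Step 5. We claim that
\begin{equation}\label{eq:hole}
 \tau^\alpha(\pi)\ge S^\alpha_{N'}-\delta L .
\end{equation}
Put $\bar e_i=\max(e_i,e_{i+1})$. For each value $e$ taken by $\bar e_{\pi_k}$, find the last step $k$ with this value. After it, insert a round trip across an adjacent interval $I_i$ with $e_i=e$. This adds at most $2|\Gamma|$ steps.

Apply Proposition~\ref{prop:cross} to $V$ along the resulting walk from $z_0$ to $z_j$, in the true medium, and use Lemma~\ref{lem:spread}(c) to pass from $z_j$ to $x$. As $V(t,x)=1-\varepsilon/2$, we obtain
\[
 t\le T+C\big(K'/\eta+2|\Gamma|\big)^{1/2}\ell .
\]
Take any sequence $(s_k)$ that is admissible for $T$. The inserted steps contribute at most $C|\Gamma|\ell$. Every original step $k$ is followed later by a crossing of an interval with $e_i=\bar e_{\pi_k}$. By monotonicity of the sequence, $1/s_k>\bar e_{\pi_k}-2\gamma$. Hence
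\[
 \lambda_k=\lceil\min(1/s_k+2\gamma,1/\alpha)\rceil_\Gamma
\]
satisfies $\lambda_k\ge\bar e_{\pi_k}$ and $1/s_k\le\lambda_k\le1/s_k+3\gamma$. So $(1/\lambda_k)$ is admissible for $\tau^\alpha(\pi)$. By \eqref{eq:type1},
\[
 s_kM_{I_{i_k}}(1/s_k)\le s_kM_{I_{i_k}}(\lambda_k)\le f_{i_k}(1/\lambda_k)+C\gamma\ell .
\]
Altogether,
\[
 t\le\tau^\alpha(\pi)+C\Big(\gamma K'+|\Gamma|\eta+\sqrt{K'\eta+2|\Gamma|\eta^2}\Big)L .
\]
With \eqref{eq:far}, this gives \eqref{eq:hole} once $\gamma$ and then $\eta$ are small.

\emph{Step 4: going further takes strictly longer.} Let $G$ be the function of Lemma~\ref{lem:cake} for $f_1,\dots,f_N$. It is non-increasing. By concavity, $f_i'(r_2)\le(f_i(r_2)-f_i(r_1))/(r_2-r_1)$. Sum this over $p\le i\le N$, and use \eqref{eq:type2}, Lemma~\ref{lem:conc} and $f_\P(r_2)<f_\P(r_1)$. The result is $G(r_2)\le C_1L$. As $f_\P'<0$ beyond $s_*$, adding the piece $(A,\P)$ in front does not change $G$ there. Therefore, for $r\in[r_2,s^\circ]$,
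\begin{equation}\label{eq:load}
 S_N-S_N(r)=S^\alpha_N-S^\alpha_N(r)\le C_1(s^\circ-r)L .
\end{equation}
By \eqref{eq:fbounds}, further steps of total length at least $\beta L$, all given the value $r$, contribute at least $c\beta\sqrt{s^\circ-r}\,L$. For $s^\circ-r$ equal to a small multiple of $\beta^2$, this exceeds the right side of \eqref{eq:load} by $c_1\beta^2L$. In particular,
\begin{equation}\label{eq:strict}
 S^\alpha_{N'}\ge S^\alpha_N+c_1\beta^2L .
\end{equation}

\emph{Step 5: $(\Land,j)$ is an inversion.} Let $\pi$ be a route to $j$. We use the following device. If a subsequence of the steps of $\pi$, including the first, carries non-decreasing values below $s^\circ$, give every other step the value of the preceding step of the subsequence. These values are admissible, and the new terms are non-negative by \eqref{eq:fbounds}. In particular, any schedule with values below $s^\circ$ for a direct route can be \emph{transplanted} onto the first-passage steps of $\pi$.

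Since $\bar s_0=s^\circ$, the same extension shows that deleting the steps between the first and the last visit to the site $0$ does not increase $\tau(\pi)$. So we assume that $\pi$ visits $0$ only once. Let $\mathrm{ex}(\pi)$ be the total length of $\pi$ minus that of the direct route to $j$. There are three cases.

(i) \emph{$\pi$ visits $N$.} After its first visit it still covers a length of at least $\beta L$. Transplanting and Step 4 give $\tau(\pi)\ge S_N+c_1\beta^2L$.

(ii) \emph{$\mathrm{ex}(\pi)\ge C_2L$.} The supremum $S_j(r_2)$ may be restricted to values in $[s_{\min},r_2)$, where we take $s_{\min}<r_2$. On this range $f_i\ge c\ell$, so transplanting gives $\tau(\pi)\ge S_j(r_2)+c\,\mathrm{ex}(\pi)$. On the other hand, \eqref{eq:load} and \eqref{eq:crude} give $S_N\le S_j(r_2)+CL$. We fix $C_2$ so large that $\tau(\pi)\ge S_N+L$.

(iii) \emph{Neither of these holds.} Split the integral in Lemma~\ref{lem:cake} at $\alpha$. Above $\alpha$ the piece $(A,\P)$ does not affect the integrand. Numbering the step across that piece by $0$, we get $\tau(\pi)=\tau^\alpha(\pi)+R(\pi)$, where
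\[
 R(\pi)=\sup\Big\{Af_\P(s_0)+\sum_{k\ge1}\big(f_{i_k}(s_k)-f_{i_k}(\alpha)\big):\ 0<s_0\le s_1\le\dots\le\alpha\Big\}.
\]
Likewise $S_N=S^\alpha_N+R_N$, where $R_N$ is the value of $R$ for the direct route to $N$. Since $f_\P(s_*-\delta)<f_\P(s_*)$, for $A$ large only schedules with values in $[s_*-\delta,\alpha]$ matter in $R_N$. On this interval $|f_i(s)-f_i(\alpha)|\le C\delta\ell$, by concavity and \eqref{eq:fbounds}. Drop the steps beyond $j$ from such a schedule, and transplant the rest onto $\pi$. The dropped and added steps have total length at most $CL$, so $R(\pi)\ge R_N-C\delta L$. By \eqref{eq:hole} and \eqref{eq:strict},
\[
 \tau(\pi)-S_N\ge\tau^\alpha(\pi)-S^\alpha_N-C\delta L\ge(c_1\beta^2-C\delta)L .
\]
For $\delta$ small, $\tau(\pi)-S_N$ is therefore bounded below by a positive constant in all three cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}

Propositions~\ref{prop:lower} and~\ref{prop:upper} give the two limits, and \eqref{eq:crude} shows that $\kappa<\infty$.

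For the lower bound in \eqref{eq:kappabounds}, take two pieces of lengths $\ell_1,\ell_2$ on which the configuration is empty. Their entropy is $\rho$, and $f(s)=\sqrt{2s(1-s\,\ei)}$. This function increases up to $s=1/(2\ei)>s^\circ$, where it equals $1/\sqrt{2\ei}$. Thus
\[
 \tau(0,1,2)=(\ell_1+\ell_2)f(s^\circ),\qquad\tau(0,1)=\ell_1/\sqrt{2\ei},
\]
and every other route to $1$ has duration at least $(\ell_1+2\ell_2)f(s^\circ)$. So we have an inversion whenever $\ell_1/(\ell_1+\ell_2)>\sqrt{2\ei}\,f(s^\circ)=2\sqrt{\ei(\es-\ei)}/\es$. The right side is less than $1$, and \eqref{eq:kappabounds} follows. \qed

\subsection{Proof of Proposition~\ref{prop:cross}}\label{sec:crossproof}

\emph{Step 1: crossing times.} Let $f_k(s)=sM_{I_k}(1/s)$. It is smooth and concave, increases on $(0,s_{\min}]$, and tends to $-\infty$ at $1/\Lambda(I_k)$. So $T$ is attained at a sequence with $s_{\min}\le s_k\le2/\ei$. Put
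\[
 \lambda_k=1/s_k,\qquad g_k=f_k'(s_k),\qquad t_k=M_{I_k}'(\lambda_k)=f_k(s_k)-s_kg_k>0,\qquad G_p=\sum_{k\ge p}g_k .
\]
We may raise $s_p,\dots,s_m$ by a common small amount, and we may multiply all $s_k-\alpha$ by a factor close to $1$. Optimality therefore gives
\begin{equation}\label{eq:KKT}
 G_p\le0\quad\text{for all }p,\qquad\sum_k(s_k-\alpha)g_k=0,\qquad\text{and hence}\qquad\sum_kt_k=T-\alpha G_1 .
\end{equation}
Moreover $t_k=O(\ell)$, with a constant depending on $m$ and $\alpha$. Indeed, if $s_k=\alpha$, this follows from \eqref{eq:had} by comparison with $\xi\equiv\es$. The remaining indices form a final segment, whose values can be shifted in both directions. On it, $\sum g_k=\sum s_kg_k=0$, so that $\sum t_k=\sum f_k(s_k)\le Cm\ell$.

\emph{Step 2: one linear crossing.} By symmetry let $I_k=I=(a,b)$ be crossed from $a$ to $b$. Fix $r_0\le1$ with $\es<\pi^2/(4r_0^2)$. Put $J=(b-r_0,b)$ and
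\[
 U(t)=E_{b-r_0}\big[e^{\int_0^{H_a}\xi(B_r)\dd r};\ H_a\le t\wedge H_b\big].
\]
By \eqref{eq:had}, $1/D_I$ is the Laplace transform of a function $q_I$ which, up to a constant and an exponential factor, is the density of a convergent sum of independent exponential variables. Convolutions and weak limits preserve log-concavity. So $q_I$ and $\bar q_I(t)=\int_0^tq_I$ are log-concave. By \eqref{eq:exit}, $q_I=q_J*\mathrm dU$. Since $\int q_J=1/D_J(0)\le C$, it follows that $\bar q_I\le CU$.

The function $p(t)=\lambda_kD_I(\lambda_k)e^{-\lambda_kt}\bar q_I(t)$ is a log-concave probability density on $(0,\infty)$ with mean $\bar t=t_k+s_k$. Jensen's inequality and the maximal entropy property of the exponential law give
\[
 \ln p(\bar t)\ge\int p\ln p\ge-\ln(e\bar t).
\]
As $\lambda_kt_k-M_I(\lambda_k)=-g_k$, we conclude that
\begin{equation}\label{eq:U}
 U(t_k+s_k)\ge c\,e^{-g_k}/(1+\lambda_kt_k).
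\end{equation}

\emph{Step 3: the non-linear equation.} Let $\gamma=m^{-1/2}$ and $\theta=e^{-\ell/\gamma}$. Set $T_0=1$ if $\alpha=0$, and $T_0=\alpha G_1$ otherwise. Define
\[
 T_k=T_{k-1}+t_k+s_k+\gamma\ell,\qquad v_k=\inf_{t\ge T_k}v(t,z_k).
\]
In both cases $v_0\ge c_0e^{G_1}$. We claim that
\begin{equation}\label{eq:rec}
 v_k\ge\min\{\theta,\ \ell^{-2}e^{-g_k}v_{k-1}\}.
\end{equation}
If $v\ge\ell^{-2}$ somewhere in $[T_{k-1},T_k-\gamma\ell]\times I_k$, then Lemma~\ref{lem:spread}(a),(b) give $v_k\ge\theta$. Otherwise apply \eqref{eq:FK} at time $T_k-\gamma\ell$ from the point $b-r_0$, stopped on leaving this rectangle. The non-linear correction is bounded because $t_k=O(\ell)$. So
\[
 v(T_k-\gamma\ell,b-r_0)\ge c\,U(t_k+s_k)\,v_{k-1},
\]
and \eqref{eq:rec} follows from \eqref{eq:U} and Lemma~\ref{lem:spread}(b).

Iterating \eqref{eq:rec} and using $G_p\le0$ yields $v_m\ge\ell^{-2m}\min(\theta,c_0)$. By \eqref{eq:KKT}, $T_m\le T+2\sqrt m\,\ell$ for large $\ell$. Lemma~\ref{lem:spread}(c) completes the proof. \qed

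\section{The critical case}\label{sec:crit}

Multiplying time by $2\ei$ and space by $\sqrt{2\ei}$ reduces the problem to $\ei=\frac12$ and $\es=1$. The intensity becomes $\rho/\sqrt{2\ei}$, and the radii $1,2$ in the definition of $\chi$ become $r_\chi,2r_\chi$ with $r_\chi=\sqrt{2\ei}$, which affects only constants. Writing $\rho$ for the new intensity, Theorem~\ref{thm:crit} becomes
\begin{equation}\label{eq:critgoal}
 W^\pm_\varepsilon(t)\sim\tfrac12\,(\rho^{-1}\ln t)^{1/4}(\ln\ln t)^{3/4}.
\end{equation}
Throughout, $\sigma>0$ is small, and constants in exponents do not depend on it.

\subsection{The lower bound}

Let $w^\circ$ be the solution of \eqref{eq:KPP} for $\xi\equiv\frac12$, and let $\mathfrak m(t)=t-\frac32\ln t$.

\begin{lemma}\label{lem:hom}
We have
\begin{align}
 w^\circ(t,z)&\le C\big(1+(z-\mathfrak m(t))_+\big)e^{-(z-\mathfrak m(t))}&&\text{for }t\ge2,\label{eq:hom1}\\
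 w^\circ(t,z)&\le e^{t-z-(z-t)^2/(2t)}&&\text{for }t>0,\ z\ge0,\label{eq:hom2}\\
 w^\circ(t,z)&\ge ct^{-1}e^{t-z-(z-t)^2/(2t)}&&\text{for }t\ge2,\ \sqrt t\le z-t\le t.\label{eq:hom3}
\end{align}
\end{lemma}

\begin{proof}
These estimates are standard. By \cite{Br}, the level $\frac12$ of $w^\circ(t,\cdot)$ is at $\mathfrak m(t)+O(1)$, and the travelling wave of minimal speed is bounded by $C(1+z_+)e^{-z}$. Lemma~\ref{lem:sturm} then gives \eqref{eq:hom1}. The first moment gives \eqref{eq:hom2}.

For \eqref{eq:hom3}, use \eqref{eq:FK} with $S=t$, and condition on the endpoint $B_t\in[-1,0]$. The process $R_r=B_{t-r}-r+2$ is a Brownian bridge. It stays positive with probability $1-e^{-2R_0R_t/t}\ge ct^{-1/2}$. Given this, it is distributed as the norm of a three-dimensional Brownian bridge with suitable random endpoints, so $E\int_0^te^{-R_r}\dd r\le C$. Since $w^\circ(r,B_{t-r})\le e^{r-B_{t-r}}=e^{2-R_r}$, Jensen's inequality gives $w^\circ(t,z)\ge ct^{-1/2}e^{t/2}P_z(B_t\in[-1,0])$. This is \eqref{eq:hom3}.
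\end{proof}

Fix $D<\frac12$, and let $\ell=(1-\sigma)\rho^{-1}\ln n$. Consider the event that $\xi=\frac12$ on $[a,a+\ell]$ and $\xi=1$ on $[a+z_1,a+z_1+\sqrt\ell]$, where $z_1=\ell+4r_\chi$. It has probability at least $e^{-\rho\ell-C\sqrt\ell}\ge n^{-1+\sigma/2}$. By independence and the Borel-Cantelli lemma, a.s.\ it occurs for some $a\in[n,2n]$ for every large $n$. Translate so that $a=0$, and put
\[
 x=\ell-\tfrac18\ln\ell,\qquad y=z_1+D\ell^{1/4}(\ln\ell)^{3/4},\qquad t_*=\ell+(\tfrac{11}8-\sigma)\ln\ell .
\]
By \eqref{eq:local}, the lower bound in \eqref{eq:critgoal} follows from the next two claims, on letting $\sigma\downarrow0$ and $D\uparrow\frac12$.

\begin{claim}
$w^a(t_*,x)\le\ell^{-\sigma+o(1)}$.
\end{claim}

\begin{proof}
Let $v(t,z)\ge w^a(t,z)$ be the probability that BBM from $z>0$ hits $0$ by time $t$. For $\xi\equiv\frac12$ this probability is at most $2w^\circ(t,z)$, by symmetry of Brownian motion. On $(0,\infty)$ we have $\xi\le\bar\xi:=\frac12+\frac12\one_{[\ell,\infty)}$. Let $\nu_1,\nu_2,\nu_3$ be the laws of the passage times from $\ell$ to $\ell-1$, from $\ell-1$ to $\ell$, and from $x$ to $\ell$, weighted with $e^{\int(\bar\xi-1)}$. With $k=\sqrt{1+2h}$, their Laplace transforms at $h\ge0$ are
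\[
 \hat\nu_1=\big(\cosh k+\sqrt{2h}\,k^{-1}\sinh k\big)^{-1},\qquad\hat\nu_2=e^{-k},\qquad\hat\nu_3=e^{-k(\ell-x)} .
\]
Put $p(t)=e^{-t}v(t,\ell)$ and $p_0(t)=e^{-t}w^\circ(t,\ell-1)$, both zero for $t<0$. Distinguishing lines of descent according to whether they reach $\ell$ before $0$, the many-to-one formula gives
\[
 p\le\nu_1*(2p_0+\nu_2*p),\qquad v(t,x)\le2w^\circ(t,x)+e^t(\nu_3*p)(t).
\]
As $p$ is bounded and $\nu_1*\nu_2$ has mass less than one, we may iterate:
\begin{equation}\label{eq:renewal}
 v(t_*,x)\le2w^\circ(t_*,x)+2e^{t_*}(\nu*p_0)(t_*),\qquad\nu=\nu_3*\nu_1*\sum_{i\ge0}(\nu_2*\nu_1)^{*i}.
\end{equation}
The first term is at most $\ell^{-\sigma+o(1)}$ by \eqref{eq:hom1}.

For the second term let $R=2\sqrt{\ell\ln\ell}$. Using \eqref{eq:hom1} when $t_*-r\ge\ell-R$, and \eqref{eq:hom2} otherwise, we get
\[
 p_0(t_*-r)\le C\ell^{-3/2}e^{-\ell}\big(\ln\ell+\min(r,R)\big),\qquad r\ge0 .
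\]
The explicit transforms show that $\hat\nu(0)\le C\ell^{-1/8}$ and $\hat\nu(0)-\hat\nu(1/R)\le C\ell^{-1/8}R^{-1/2}$. Since $\min(r,R)\le2R(1-e^{-r/R})$, the second term in \eqref{eq:renewal} is at most
\[
 Ce^{t_*-\ell}\ell^{-3/2-1/8}R^{1/2}=\ell^{-\sigma+o(1)}.\qedhere
\]
\end{proof}

\begin{claim}
If $\sigma$ is small in terms of $D$, then $w^a(t_*,y)\ge1-\varepsilon$ for large $n$.
\end{claim}

\begin{proof}
Let $r_*=\frac12\sqrt{\ell\ln\ell}$. Consider the event that $H=H_{z_1}$ lies in $[r_*-\sqrt\ell,r_*]$ and that $B$ stays in the plateau until time $H$. Leaving the plateau to the right by time $r_*$ has probability at most $\exp\{-\ell^{1/2-o(1)}\}$. By the formula for the first passage density, the event has $P_y$-probability
\[
 \ell^{o(1)}e^{-(y-z_1)^2/(2r_*)}=\ell^{-D^2+o(1)} .
\]
The many-to-one formula with $\bar\xi$ gives $w^a(\ell-r,z)\le e^{\ell-r}/\cosh\ell\le2e^{-r}$ for $z\ge\ell$. So on this event the correction in \eqref{eq:FK}, applied at $(\ell,y)$ with $S=H\wedge r_*$, is bounded. By $w^a\ge w^\circ$ and \eqref{eq:hom3}, on the same event,
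\[
 e^Hw^a(\ell-H,z_1)\ge\ell^{-1-1/8-o(1)} .
\]
Therefore $w^a(\ell,y)\ge\ell^{-9/8-D^2-o(1)}$. As $\frac98+D^2<\frac{11}8$, Lemma~\ref{lem:spread}(d) gives the claim.
\end{proof}

\subsection{The upper bound}

Now let $n$ run through the powers of $2$, and set
\[
 \ell=\rho^{-1}\ln n,\qquad h=\tfrac12\sqrt{\ell^{-1}\ln\ell},\qquad\lambda=1+h,\qquad k=\sqrt{1+2h}.
\]
By Lemma~\ref{lem:vel}, $\lambda<1/s_*$ for large $n$. Let $V$ be the exponential front with frequency $\lambda$. By \eqref{eq:psi}, $\sqrt{2h}\le\psi_\lambda\le k$. Since $k^2-\lambda=h$, under $P^\lambda_z$ we have
\begin{equation}\label{eq:Y}
 -(kr-B_r)\le X_r-z\le B_r,\qquad Y_r\le\max(hr-kB_r,-\lambda r).
\end{equation}

The medium enters through a single estimate. There is $c_\sigma>0$ such that a.s., for large $n$,
\begin{equation}\label{eq:env}
 \Phi_\lambda(p,z)\le(k-c_\sigma)(z-p)\qquad\text{whenever }|z|\le Cn\text{ and }z-p\ge(1+\sigma)\ell .
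\end{equation}
To see this, cut $\R$ into cells of length $r_\chi$. A cell containing a point has $\xi\equiv1$. By the probabilistic formula for $\Phi_\lambda$, such a cell contributes at most $(k-c)r_\chi$, uniformly in small $h$, while any cell contributes at most $kr_\chi$. If $c'$ is small, the probability that fewer than $c'N$ out of $N$ cells are occupied is at most $e^{-(1-\sigma/4)\rho r_\chi N}$. A union bound and the Borel-Cantelli lemma give \eqref{eq:env}.

\begin{lemma}\label{lem:survive}
A.s., for large $n$, the following holds. If $|z|\le Cn$, $1\le b\le\sqrt\ell$ and $u(t,z)\le e^{-b}/\ell$, then
\[
 V(t,z)\ge b\,\ell^{-5/8-\sigma}u(t,z).
\]
\end{lemma}

\begin{proof}
Let $R=(1+\sigma)\ell$. By Girsanov's theorem and the reflection principle,
\[
 P(hr-kB_r\le b\text{ for all }r\le R)\ge c\,bR^{-1/2}e^{-h\sqrt R-h^2R/2}=b\,\ell^{-1/2-(1+\sigma)/8-o(1)} .
\]
On this event $Y_r\le b$ for $r\le R$, by \eqref{eq:Y}. Outside an event of probability $e^{-c\ell}$, with $c$ depending on $\sigma$, we also have $B_r\ge-c_\sigma r/4$ for all $r\ge R$. Then \eqref{eq:Y} and \eqref{eq:env} give
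\[
 Y_r\le(k-c_\sigma)(k+c_\sigma/4)r-\lambda r\le-c_\sigma r/2\qquad\text{for }r\ge R .
\]
On the intersection of the two events, $u(t,z)\int_0^\infty e^{Y_r}\dd r$ is bounded. The lemma follows from \eqref{eq:tilt2}.
\end{proof}

Let $(x,y)$ be an $n$-pair, and shift time so that \eqref{eq:pair} holds with $t=0$. Put
\[
 U=\ln u(0,x),\qquad x_1=x+\ell^{1/4},\qquad\vartheta=\Phi_\lambda(x,x_1).
\]
If $y>x_1$, then $\varepsilon\le u(0,y)$ gives
\begin{equation}\label{eq:yx}
 \sqrt{2h}\,(y-x_1)\le U-\vartheta+C .
\end{equation}

\begin{proposition}\label{prop:two}
A.s., for large $n$ and every $n$-pair,
\begin{enumerate}
\item $U\le(\frac58+C\sigma)\ln\ell$;
\item if $\vartheta\le\ln\ell$, then $U\le(\frac38+C\sigma)\ln\ell+2\vartheta$.
\end{enumerate}
\end{proposition}

If $\vartheta\le\ln\ell$, the average of the two bounds gives $U-\vartheta\le(\frac12+C\sigma)\ln\ell$. If $\vartheta>\ln\ell$, the same follows from (a). As $\sqrt{2h}=(\ell^{-1}\ln\ell)^{1/4}$, \eqref{eq:yx} yields
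\[
 y-x\le(\tfrac12+C\sigma)\,\ell^{1/4}(\ln\ell)^{3/4}.
\]
This is the upper bound in \eqref{eq:critgoal}. Thus Theorem~\ref{thm:crit} is proved once the proposition is.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We use only that $V(0,x)\le1-\varepsilon/2$, which remains true at earlier times. We may therefore assume $U\le2\ln\ell$. Indeed, otherwise we could pass to the earlier time at which $u(\cdot,x)=\ell^2$, and (a) would give a contradiction there. Since $e^{-U}\ge(V/u)(0,x)$, it suffices to bound the right side of \eqref{eq:tilt1} from below.

By Lemma~\ref{lem:spread}(c),
\[
 V(-r,z)\le\exp\{1-(r-(1+\sigma)|z-x|)/C_\sigma\}.
\]
Let $R_1=4\sigma^{-1}\ln\ell$. It follows that $\int_0^{R_1}V(-r,X_r)\dd r$ is bounded by a constant depending on $\sigma$ whenever
\begin{equation}\label{eq:cone}
 |X_r-x|\le(1-2\sigma)r+1/\sigma\qquad\text{for all }r\le R_1 .
\end{equation}
Let $\mathcal T_\pm$ be the event that $|B_r\mp3\sigma r|\le1/\sigma$ for all $r\le R_1$. By Girsanov's theorem and the small ball estimate, it has probability at least $ce^{-C\sigma^2R_1}\ge\ell^{-C\sigma}$.

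(a) On $\mathcal T_+$, \eqref{eq:Y} implies \eqref{eq:cone} and $Y_{R_1}\le-11\ln\ell$. Hence $u(-R_1,X_{R_1})\le\ell^{-9}$. Apply \eqref{eq:tilt1} with $S=R_1$, and Lemma~\ref{lem:survive} with $b=1$. This gives $e^{-U}\ge\ell^{-5/8-C\sigma}$.

(b) Here the diffusion first makes an excursion to $x_1$. Let $\tilde\phi>0$ be the solution of $\frac12\phi''+\xi\phi=\lambda\phi$ which decays at $-\infty$. Then $\tilde\psi=\tilde\phi'/\tilde\phi\in[\sqrt{2h},k]$, and the Wronskian $\phi_\lambda\tilde\phi\,(\psi_\lambda+\tilde\psi)$ is constant. Therefore
\[
 P^\lambda_x(H_{x_1}<\infty)=\frac{\phi_\lambda(x_1)}{\phi_\lambda(x)}\,\frac{\tilde\phi(x)}{\tilde\phi(x_1)}\ge e^{-2\vartheta}\,\frac{\sqrt{2h}}k\ge c\,e^{-2\vartheta}\ell^{-1/4}.
\]
Conditioned on this event, $X$ solves $\mathrm dX_r=\tilde\psi(X_r)\dd r+\mathrm dB_r$ up to time $H_{x_1}$, for a new Brownian motion $B$. We require that this $B$ satisfies $\mathcal T_-$, and that $B_r\ge-r/2$ for all $r\ge R_1$. This has probability at least $\ell^{-C\sigma}$. It implies \eqref{eq:cone} and $H_{x_1}>R_1$. It also implies $X_r\ge x-r/2$, and hence $Y_r\le-r/2$, for $R_1\le r\le H_{x_1}$.

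Let $S$ be the first return to $x$ after $H_{x_1}$. It is finite, because the drift is at most $-\sqrt{2h}$. Between $H_{x_1}$ and $S$ we have $Y_r\le-\lambda r$. Consequently
\[
 \int_{R_1}^SV(-r,X_r)\dd r\le\int_{R_1}^\infty\ell^2e^{-r/2}\dd r\le1 .
\]
Let $r_0=\sqrt\ell/(\ln\ell)^2$. Since $\xi\le\lambda$ and $\vartheta\le\ln\ell$,
\[
 P^\lambda_{x_1}(H_x\le r_0)\le e^\vartheta P_{x_1}(H_x\le r_0)\le2\ell\,e^{-(\ln\ell)^2/2}\to0 .
\]
So with conditional probability at least $\frac12$ we have $S\ge r_0$, and then $u(-S,x)\le\ell^2e^{-r_0}$. Lemma~\ref{lem:survive} applies at $(-S,x)$ with $b=r_0/2$. Inserting all these bounds into \eqref{eq:tilt1} gives
\[
 e^{-U}\ge e^{-2\vartheta}\ell^{-1/4}\cdot\ell^{-C\sigma}\cdot r_0\,\ell^{-5/8}\ge e^{-2\vartheta}\ell^{-3/8-C'\sigma}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
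The Green function of $\lambda-\xi-\frac12\partial_x^2$ on $(a,b)$ has at $z$ the diagonal value
\[
 \frac{2D_{(a,z)}(\lambda)D_{(z,b)}(\lambda)}{D_{(a,b)}(\lambda)}=\sup_{g\in H^1_0(a,b)}\frac{g(z)^2}{\int\big(\frac12g'^2+(\lambda-\xi)g^2\big)} .
\]
A tent function bounds the supremum from below by $c_\gamma$. The denominator is at least $\gamma\int g^2$, and also at least $\int(\frac12g'^2-\es\,g^2)$. So it is at least $c_\gamma\|g\|_{H^1}^2$, which bounds the supremum from above. This proves (a). On $(a,\infty)$, the diagonal value at $b$ is $2D_{(a,b)}(\lambda)e^{-\Phi_\lambda(a,b)}$, and the same argument proves (b).

By (a), it suffices to prove (c) for $1\le|I|\le2$. For $\lambda\ge\es+1$, compare with constant potentials. For smaller $\lambda$, use in addition that $0\le M_I'(\lambda)=\sum_k(\lambda-\Lambda_k)^{-1}\le C_\gamma$, which holds because $\Lambda_k\le\min(\lambda-\gamma,\es-\pi^2k^2/8)$.

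For (d), multiply $g\in H^1_0(I)$ by $\sin(\pi(\cdot-z)/b)\one_{(z,z+b)}$, apply the variational characterization of $\Lambda(I\cap(z,z+b))$, and integrate over $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vel}]
By \eqref{eq:had} and $\Lambda_k\ge\ei-\pi^2k^2/(2|I|^2)$, we have $-M_I''(\lambda)=\sum_k(\lambda-\Lambda_k)^{-2}\ge c|I|$, locally uniformly in $\lambda>\es$. So $\mu=\mu_\P$ is strictly concave, and hence so is $f_\P$.

The rest is a classical computation with the Riccati equation. The process $\psi=\psi_\lambda$ is stationary and bounded, with mean $\mu(\lambda)$, and $\psi'=\psi^2-2(\lambda-\xi)$. Taking expectations gives
\[
 \mu^2\le\E[\psi^2]=2(\lambda-\E[\xi(0)]).
\]
The derivative $\dot\psi(x)=\partial_\lambda\psi_\lambda(x)=2\int_x^\infty(\phi_\lambda(z)/\phi_\lambda(x))^2\dd z$ is stationary and bounded away from $0$ and $\infty$. It satisfies $(\ln\dot\psi)'=2\psi-2/\dot\psi$. Thus $\E[1/\dot\psi]=\mu$, and Jensen's inequality gives $\mu'=\E[\dot\psi]\ge1/\mu$. Therefore
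\[
 \lambda\mu'-\mu\ge(2\E[\xi(0)]-\lambda)/\mu .
\]
If $\es<2\E[\xi(0)]$, then $f_\P$ is strictly decreasing near $s^\circ$. As $f_\P(0+)=0$, \eqref{eq:VEL} follows. The last assertion follows from $\E[\xi(0)]\ge\ei+(\es-\ei)(1-e^{-2\rho})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Fix a large $R$. By Lemma~\ref{lem:add}(b), $\Phi_\lambda(p,z)$ differs by at most $C(R+(z-p)/R)$ from the sum of $M_{(iR,(i+1)R)}(\lambda)$ over the blocks contained in $(p,z)$. These variables are bounded and identically distributed, and their mean is within $C$ of $R\mu_\P(\lambda)$. Those with even $i$ are independent, and so are those with odd $i$. By Hoeffding's inequality, a deviation of $\eta(z-p)$ has probability at most $Ce^{-c(z-p)}$. Sum over integers $p<z$ with $|z|\le n^2+1$ and $z-p\ge K'\ln n$, where $K'$ is large, and apply the Borel-Cantelli lemma. Shorter intervals and non-integer endpoints are covered by \eqref{eq:psi}.
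\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cake}]
For an admissible sequence,
\[
 \sum_k\big(f_k(s_k)-f_k(\alpha)\big)=\int_\alpha^r\sum_{k:\,s_k>s}f_k'(s)\dd s .
\]
The inner sum runs over a final segment of the indices, so it is at most $G(s)$.

Conversely, let $p(s)$ be the largest index attaining the maximum in $G(s)$. Since each $f_k'$ is non-increasing, $p$ is non-decreasing. Put $s_k=\sup\{s\in(\alpha,r):p(s)\le k\}$, and $s_k=\alpha$ if this set is empty. This sequence is non-decreasing, satisfies $s_k\le\min(\sigma_k,r)$, and makes the inner sum equal to $G(s)$ for almost every $s$. The sequences $\alpha+(1-\eta)(s_k-\alpha)$ are admissible, and their values converge to its value as $\eta\downarrow0$.
\end{proof}

\end{document}
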